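\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\H{\mathbb H}
\def\E{\mathbb E}\def\g{\mathfrak g}\def\K{\mathcal K}\def\M{\mathcal M}
\def\T{\mathcal T}\def\Eis{\mathbf E}\def\sym{\mathrm{sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A reciprocity law for the mass of weight 1/2 Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $f,\psi$ be even Hecke--Maass cusp forms for the modular group, and let
$g_f,g_\psi$ be the corresponding forms of weight $1/2$. We prove that the
coefficient of $\psi$ in the spectral expansion of the mass of $g_f$ equals the
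coefficient of $f$ in that of $g_\psi$. It follows that the triple products of a
fixed weight $1/2$ form satisfy a bound with half the convexity exponent, which is
beyond the Weyl bound. We also find the exact order of the variance in quantum
unique ergodicity for the forms $g_f$, and obtain a power saving for almost all
weight $1/2$ Eisenstein series, in both cases against cuspidal test functions.
All results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

Quantum unique ergodicity (QUE) on an arithmetic surface is a statement about the
integrals of the mass of an eigenfunction against fixed Maass forms. In weight $0$
these periods are governed by central $L$-values \cite{LS,Wa}. No such formula is
known in weight $1/2$. For Eisenstein series, Petridis, Raulf and Risager
\cite{PRR} unfolded the periods to double Dirichlet series $Z(s,w)$ without Euler
product, found their functional equations, and showed that a subconvex bound would
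imply QUE. For cusp forms there is nothing to unfold. Lester and Radziwi\l\l{}
\cite{LR} proved QUE for them under the Generalized Riemann Hypothesis, by
estimating Fourier coefficients.

We show that the cuspidal periods nevertheless satisfy an exact identity. Let
$\Gamma=\mathrm{PSL}_2(\Z)$, and take inner products on $\Gamma\backslash\H$ with
respect to $d\mu=dx\,dy/y^2$. We normalize an even Hecke--Maass cusp form by
\begin{equation}\label{norm}
f(z)=\sum_{n\ne0}\lambda_f(|n|)\sqrt y\,K_{ir_f}(2\pi|n|y)e(nx),
\quad\text{so that}\quad \|f\|^2=\frac{L(1,\sym^2f)}{2\cosh\pi r_f}.
\end{equation}
Up to scalars there is a unique weight $1/2$ form $g_f$ in the Kohnen plus space
for $\Gamma_0(4)$ with Shimura lift $f$ \cite{KS,BM}. Write $g_f(z/4)=G_0(z)+G_1(z)$,
where $G_\mu$ contains the Fourier terms of index $\equiv\mu\ (4)$, and put
\[
G_f=(G_0,G_1)^t,\qquad M_f=|G_f|^2=|G_0|^2+|G_1|^2.
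\]
Then $M_f$ is $\Gamma$-invariant, and we scale it to have integral $1$. The measure
$M_f\,d\mu$ is the image of the normalized mass $|g_f|^2d\mu$ under $z\mapsto4z$.
Let $\Eis_t$ be the Eisenstein series of the same vector-valued type at $s=1/2+it$
(see Section \ref{sec:forms}). Let $E(z,s)$ be the weight $0$ Eisenstein series,
and $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.

\begin{theorem}\label{main}
For all even Hecke--Maass cusp forms $f$ and $\psi$,
\begin{equation}\label{recip}
\frac{\ip{M_f}{\psi}}{\ip\psi\psi}=\frac{\ip{M_\psi}{f}}{\ip ff}.
\end{equation}
Moreover, for real $t\ne0$,
\begin{equation}\label{recipE}
\frac{\ip{|\Eis_t|^2}{\psi}}{\ip\psi\psi}
=\frac{4\,\ip{M_\psi}{E(\cdot,1/2+2it)}}{\xi(1+4it)}.
\end{equation}
\end{theorem}

Fix $\psi$ and let $r_f\to\infty$. The left side of \eqref{recip} is the error
term in QUE for $g_f$. The right side is a spectral coefficient of the fixed
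function $M_\psi$. We use the identity in both directions.

The right side is a triple product of the kind studied by Bernstein and Reznikov
\cite{BR1,BR2}. We remove its exponential decay by setting
\[
d_f(\psi)=r_f\cosh(\pi r_f)\,\big|\ip{M_\psi}{f/\|f\|}\big|^2 .
\]
Sums over $f$ are over even forms unless stated otherwise.

\begin{theorem}\label{triple}
For large $T$ we have $\sum_{r_f\le T}d_f(\psi)\asymp_\psi T^2$. For every $f$,
\[
d_f(\psi)\ll_{\psi,\varepsilon}r_f^{1+\varepsilon}.
\]
\end{theorem}

\begin{remark}
By Weyl's law, $d_f(\psi)$ has size $1$ on average, and dropping all but one term
gives the convexity bound $r_f^2$. For three forms of weight $0$ the corresponding
quantity is essentially a central $L$-value of conductor $r_f^8$. There Bernstein
and Reznikov \cite{BR2} obtained $r_f^{5/3+\varepsilon}$, and Blomer, Jana and
Nelson \cite{BJN} reached the Weyl bound $r_f^{4/3+\varepsilon}$, the natural limit
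of the method of spectral moments. On this scale convexity is the exponent $1/4$,
Weyl is $1/6$, and Theorem \ref{triple} is $1/8$.
\end{remark}

In the other direction we obtain information on QUE.

\begin{theorem}\label{variance}
For large $T$,
\[
\sum_{r_f\le T}L(1,\sym^2f)\,\ip{M_f}{\psi}^2\asymp_\psi T .
\]
\end{theorem}

Recall that $r_f^{-\varepsilon}\ll L(1,\sym^2f)\ll r_f^\varepsilon$ \cite{HL,Iw2}.
Hence $\ip{M_f}\psi\ll r_f^{-1/2+\varepsilon}$ for almost all $f$, and in mean
square the exponent is optimal.

Let $b(D)$ be the Fourier coefficients of $G_\psi$, as in \eqref{fourier} below, and put
\[
R^\pm(s)=\sum_{\pm D>0}|b(D)|^2|D|^{1-s}\qquad(\Re s>1).
\]
For fundamental $D$ of a given sign, $|D||b(D)|^2$ is proportional to
$L(1/2,\psi\otimes\chi_D)$ \cite{BM}. So $R^\pm$ are double Dirichlet series of the
type considered in \cite{PRR}. They continue meromorphically by the
Rankin--Selberg method \cite{Mu}.

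\begin{theorem}\label{eis}
For large $T$,
\[
\int_T^{2T}\big|\ip{|\Eis_t|^2}{\psi}\big|^2dt\ll T^{1-25/96+\varepsilon},\qquad
\int_T^{2T}|R^\pm(1/2+ir)|^2dr\ll T^{2-25/96+\varepsilon},
\]
with constants depending on $\psi$ and $\varepsilon$.
\end{theorem}

\begin{remark}
Thus $|\ip{|\Eis_t|^2}{\psi}|\le t^{-\delta}$ for $t\in[T,2T]$ outside a set of
measure $O(T^{71/96+2\delta+\varepsilon})$. A power saving of this kind is what
\cite{PRR} derive, for all $t$, from their subconvexity hypothesis. We do not prove
that hypothesis for all $t$, and our test functions are cusp forms of level one.
\end{remark}

\begin{remark}
Identity \eqref{recipE} is in substance the functional equation
$(s,w)\mapsto(s,1-w)$ of \cite{PRR}, combined with Waldspurger's formula. The point
of \eqref{recip} is that this symmetry persists when no Dirichlet series is present.
The closest result we know is the relation of Bir\'o \cite{Bi} and Nelson \cite{Ne}
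between $\ip{f^2}{\psi}$ and the period of $f\theta$ against $g_\psi$. In that
relation one factor is the theta function, and both periods are governed by $L$-values.

Several of our tools are borrowed. Traces of Hecke kernels are written as Gauss sums
in \cite{SZ}, and Proposition \ref{arith} is a symmetric form of the Sali\'e-type
identities of \cite{Iw1,Ko}. Section \ref{sec:eis} uses the amplified norm
computation of \cite{MV}, together with the idea, found in \cite{Du}, of detecting a
whole family by one Hecke relation. Section \ref{sec:cusp} adapts \cite{BR1}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} compares Fourier coefficients of the kernel
$\sum_ff(w)M_f(z)+\cdots$ in its two variables. The $m$-th coefficient in $w$ is a
sum over matrices of determinant $m^2$. Poisson summation in the trace of the matrix
turns out to interchange $w$ and $z$. This needs a finite Fourier transform, computed
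in Section \ref{sec:gauss}, and a real one, computed in the appendix. The kernel is
constructed in Section \ref{sec:forms}, Theorem \ref{main} is proved in
Section \ref{sec:recip}, and the other theorems in Section \ref{sec:limits}.
\end{remark}

\section{Gauss sums and Sali\'e sums}\label{sec:gauss}

We write $\E$ for an average, and $Z^\sharp=\Re Z+\Im Z$ for $Z\in\C$. Fix $c\ge1$.
For an integer $a$ and an integral binary form $Q$ put
\[
\g(a)=\E_{x\bmod4c}\,e(ax^2/4c),\qquad \g(Q)=\E_{x,y\bmod4c}\,e(Q(x,y)/4c).
\]
Thus $\g(1)=(1+i)/\sqrt{4c}$. To $t,\delta\in\Z$ and an odd $m\ge1$ we attach
\begin{equation}\label{matrix}
A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a+d=t,\quad a-d=\delta,\quad ad-bc=m^2,
\end{equation}
and, with $r=x+y$ and $s=x-y$, the form
\begin{equation}\label{form}
Q(x,y)=(t-2m)x^2+2\delta xy+(t+2m)y^2=ar^2-2mrs+ds^2 .
\end{equation}
Its determinant is $t^2-4m^2-\delta^2=4bc$, and $A$ is integral exactly when this is
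divisible by $4c$. Let $\omega(t,\delta,m)=\g(Q)$ if $A$ is integral and primitive,
and $\omega(t,\delta,m)=0$ otherwise. Define
\[
B(t;m,n)=\sum_{\delta\bmod2c}\omega(t,\delta,m)\,e(\delta n/2c).
\]
This has period $4c$ in $t$. The function $\omega$ is even in $\delta$ and is
conjugated by $t\mapsto-t$, so
\begin{equation}\label{conj}
B(-t;m,n)=\overline{B(t;m,n)} .
\end{equation}

\begin{proposition}\label{arith}
Let $m,n\ge1$ be odd, squarefree and coprime. Then for $u\in\Z$,
\begin{equation}\label{selfdual}
\E_{t\bmod4c}\,B(t;m,n)\,e(-tu/4c)=\Re\big(\overline{\g(1)}\,B(u;n,m)\big).
\end{equation}
The right side equals $(4c)^{-1/2}B(u;n,m)^\sharp$.
\end{proposition}

\begin{proof}
By the Chinese remainder theorem $\g$, $\omega$ and $B$ factor over the primes
$p\mid2c$. We prove \eqref{selfdual} for each factor, and show that
$\overline{\g(1)}B$ is real at odd $p$. This suffices.

From now on all symbols denote their $p$-components. Let $p^k\,\|\,c$, let $N$ be
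the $p$-part of $4c$, and let $e_p$ be the component of $e(\cdot/4c)$ modulo $N$. The
variable $\delta$ runs modulo $N$ if $p$ is odd, and modulo $N/2$ if $p=2$. Put
\[
D=u+2n,\qquad D'=u-2n,\qquad Q_\delta=D'x^2+2\delta xy+Dy^2 .
\]
Call $\delta$ \emph{integral} if $N\mid DD'-\delta^2$. With $\ell$ running over units
modulo $N$, define
\[
\Omega(\delta)=\E_\ell\,\overline{\g(\ell)}\,\g(\ell Q_\delta).
\]
If $p\nmid m$, then
\begin{equation}\label{salie}
\sum_\delta\Omega(\delta)e_p(2\delta m)=S:=
\frac1N\sum_{a\in(\Z/N)^\times}\overline{\g(a)}\,e_p(aD'+m^2\bar aD).
\end{equation}
Indeed, the sum over $\delta$ forces $\ell xy\equiv-m$. So $x$ is a unit and
determines $y$, and we substitute $a=\ell x^2$. Replacing $a$ by $-a$ shows that $S$
is real.

\smallskip\noindent\emph{Case 1: $p$ odd, $p\nmid m$.}
Completing the square in \eqref{form} gives $\omega(t,\delta,m)=\g(a)$ when
$ad\equiv m^2\ (N)$. Since $2\delta n-tu=-aD'-dD$, the left side of
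\eqref{selfdual} is $\bar S=S$.

Diagonalize $Q_\delta$ over $\Z_p$, with coefficients of valuations $i\le j\le\infty$.
We have $i\le1$, because $D-D'=4n$. Also
\[
\g(\ell)=\Big(\frac\ell p\Big)^k\g(1),\qquad
\g(\ell Q_\delta)=\Big(\frac\ell p\Big)^h\g(Q_\delta),\qquad h=(k-i)_++(k-j)_+ .
\]
So $\Omega(\delta)=\overline{\g(1)}\g(Q_\delta)$ if $h\equiv k\ (2)$, and
$\Omega(\delta)=0$ otherwise.

Suppose that $\delta$ is integral, i.e.\ $i+j\ge k$. The matrix attached to
$(u,\delta,n)$ is primitive at $p$ if $i=0$ or $(i,j)=(1,k-1)$, and then $h=k$. In the
remaining case $i=1$, $j\ge k$, it is imprimitive and $h=k-1$. Hence
$\Omega(\delta)=\overline{\g(1)}\,\omega(u,\delta,n)$.

If $\delta$ is not integral and $\Omega(\delta)\ne0$, then $i+j\le k-2$. By Hensel's
lemma the forms $Q_{\delta'}$ with $\delta'\equiv\delta\ (p^{k-1})$ are then all
equivalent over $\Z_p$, and their contributions to \eqref{salie} cancel. Thus
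$S=\overline{\g(1)}B(u;n,m)$, as required.

\smallskip\noindent\emph{Case 2: $p\mid m$.}
Now $p\nmid n$. Case 1 with $m$ and $n$ interchanged, together with \eqref{conj}, gives
\[
\E_uB(u;n,m)e_p(-tu)=\overline{\g(1)}B(t;m,n)=\g(1)B(-t;m,n).
\]
Fourier inversion and $|\g(1)|^2=1/N$ show that the left side of \eqref{selfdual}
equals $\overline{\g(1)}B(u;n,m)$. It is real by \eqref{conj}.

\smallskip\noindent\emph{Case 3: $p=2$, $k\le1$.}
Primitivity at $2$ is automatic. If $k=0$, put $\iota=e_2(1)=\pm i$. Then
$B(t)=(\iota^{2t}-\iota^{3t})/2$ and $\g(1)=(1+\iota)/2$. Both sides of
\eqref{selfdual} equal $0,0,\frac12,-\frac12$ for $u\equiv0,1,2,3\ (4)$.

If $k\ge1$ and $A$ is integral, then $a$ is odd. Completing the square and using
$r\equiv s\ (2)$ gives
\begin{equation}\label{two}
\g(\ell Q)=\tfrac12\g(4\ell a)(1+i^{\ell ab}).
\end{equation}
For $k=1$ this vanishes, and so do both sides of \eqref{selfdual}.

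\smallskip\noindent\emph{Case 4: $p=2$, $k\ge2$.}
Here $\g(4a)=2\g(a)$ for odd $a$. We also use the following fact. A quadratic Gauss
sum modulo $2^j$, $j\ge2$, with odd coefficient is multiplied by $(-1)^j$ when the
coefficient is multiplied by $5$.

On the left of \eqref{selfdual} we have
$\E_t\sum_\delta=(4N)^{-1}\sum_{a,d\bmod N}$. Write $d=\bar a(m^2+bc)$ with $b$
modulo $4$. By \eqref{two} we obtain
\[
\frac1{4N}\sum_{a\text{ odd}}\g(a)e_2(-aD'-m^2\bar aD)\sum_{b\bmod4}(1+i^{ab})i^{-abD}.
\]
This is $S$ if $D\equiv0,1\ (4)$, and $0$ otherwise. An integral $\delta$ can exist
only if $4\mid D$, and then $4\mid\delta$. For such $\delta$, \eqref{two} shows that
$\overline{\g(\ell)}\g(\ell Q_\delta)$ is unchanged by $\ell\mapsto5\ell$ and is
conjugated by $\ell\mapsto-\ell$. Hence
$\Omega(\delta)=\Re(\overline{\g(1)}\omega(u,\delta,n))$. As $\omega$ is even in
$\delta$, the integral $\delta$ in \eqref{salie} contribute the right side of
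\eqref{selfdual}.

Since $e_2(2cm)=-1$, it remains to show that
$\Omega(\delta+c)=\Omega(\delta)$ when $D\equiv0,1\ (4)$ and $\delta$ is not
integral. In each of the following cases $\delta+c$ is again non-integral.

(i) Let $D\equiv1\ (4)$. Then $Q_\delta$ is equivalent to $Dx^2+(\Delta/D)y^2$ with
$\Delta=DD'-\delta^2$, and $\overline{\g(\ell)}\g(\ell D)$ is independent of $\ell$.
So $\Omega(\delta)$ depends only on the valuation of $\Delta$. As $DD'\equiv5\ (8)$,
this valuation depends only on the parity of $\delta$.

(ii) Let $4\mid D$ and $4\nmid\delta$. The terms of $\g(\ell Q_\delta)$ with $xy$ even
are unchanged by $\delta\mapsto\delta+c$. The terms with $xy$ odd sum to zero,
because $y\mapsto y+c/(2,\delta)$ reverses their sign.

(iii) Let $4\mid D$ and $4\mid\delta$. One of $D/4$, $D'/4$ is odd; call it $\epsilon$.
Put $\Delta=(DD'-\delta^2)/16$, which has valuation $v\le k-3$. Then
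$\g(\ell Q_\delta)=2\g(\ell\epsilon)\g(4\ell\Delta/\epsilon)$. So $\ell\mapsto5\ell$
multiplies $\overline{\g(\ell)}\g(\ell Q_\delta)$ by $(-1)^{k-v}$, and
$\Omega(\delta)=0$ if $k-v$ is odd. If $k-v$ is even, then $v\le k-4$ and
$\Omega(\delta)$ depends only on $\Delta$ modulo $2^{v+2}$. The shift changes $\Delta$
by a multiple of $2^{k-2}$, so it preserves $\Omega(\delta)$.
\end{proof}

\section{Forms of weight 1/2}\label{sec:forms}

\subsection{Hecke operators}
For odd $m\ge1$ let $\M_m$ be the set of primitive integral matrices of determinant
$m^2$, modulo $\pm1$. We take representatives with $c>0$, or with $c=0$ and $d>0$. Thus
$\M_1=\Gamma$. We describe the multiplier system through Jacobi theta functions, as in
\cite[\S\S4--5]{EZ}.

Let $\mathbf e_s=e(s^2z/4+s\zeta)$, $\theta_\mu=\sum_{s\equiv\mu\,(2)}\mathbf e_s$ and
$\theta=(\theta_0,\theta_1)^t$. For $A\in\M_m$ put
\[
(\phi|A)(z,\zeta)=\Big(\frac{cz+d}m\Big)^{-1/2}e\Big(\frac{-c\zeta^2}{cz+d}\Big)
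\phi\Big(Az,\frac{m\zeta}{cz+d}\Big).
\]
Let $\Pi$ be the average over the lattice $\Z^2$ in the Jacobi group. It commutes
with $\Gamma$. On a series $\sum w(s)\mathbf e_s$ it removes the terms with
$s\notin\Z$, and replaces $w$ by its mean on each class modulo $2$. Define
$2\times2$ matrices by
\[
\Pi(\theta|A)=m^{-1/2}\rho(A)\theta,\qquad
\nu(A,z)=\Big(\frac{cz+d}{|cz+d|}\Big)^{1/2}\rho(A).
\]
Then, for $\gamma,\gamma'\in\Gamma$,
\begin{equation}\label{cocycle}
\nu(\gamma A\gamma',z)=\nu(\gamma,A\gamma'z)\,\nu(A,\gamma'z)\,\nu(\gamma',z).
\end{equation}
For $m=1$, $\rho$ is the Weil representation. It is unitary, irreducible, and scalar on
$\Gamma(4)$. If $c=0$ and $h=(a,d)$, the definition gives
\begin{equation}\label{upper}
\rho(A)=\mathrm{diag}\Big(\sqrt h\;\E_{x\equiv\mu\,(2)}\,e(bx^2/4h)\Big)_{\mu=0,1}.
\end{equation}
In particular $\rho(\mathrm{diag}(m^2,1))=I$, so all $\rho(A)$ are unitary.

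\begin{lemma}\label{trace}
If $c>0$, then $\tr\rho(A)=\sqrt{2c}\,e^{-\pi i/4}\,\omega(a+d,a-d,m)$.
\end{lemma}

\begin{proof}
A Gaussian integral gives
\[
\mathbf e_r|A=\Big(\frac m{2ic}\Big)^{1/2}\int_\R
e\Big(\frac{ar^2-2mrs+ds^2}{4c}\Big)\mathbf e_s\,ds .
\]
We sum over $r$ in classes modulo $2c$ by Poisson summation and obtain
\[
\theta_\mu|A=(2icm)^{-1/2}\sum_{s\in m^{-1}\Z}\ \sum_{\substack{r\bmod2c\\r\equiv\mu\,(2)}}
e\Big(\frac{ar^2-2mrs+ds^2}{4c}\Big)\mathbf e_s .
\]
So $\rho_{\mu\mu}(A)$ is $c(2ic)^{-1/2}$ times the average of the exponential over
integers $r\equiv s\equiv\mu\ (2)$. Now use \eqref{form}.
\end{proof}

Consider functions $G:\H\to\C^2$ with $G(\gamma z)=\nu(\gamma,z)G(z)$. The map
$G\mapsto G_0(4z)+G_1(4z)$ identifies Maass forms of this type with those of the plus
space (see \cite[\S5]{EZ}). A cusp form of eigenvalue $1/4+r^2/4$ has an expansion
\begin{equation}\label{fourier}
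G_\mu(z)=\sum_{0\ne D\equiv\mu\,(4)}b(D)\,W_{\mathrm{sgn}(D)/4,\,ir/2}(\pi|D|y)\,e(Dx/4).
\end{equation}
Define
\[
T_mG(z)=\frac1m\sum_{A\in\Gamma\backslash\M_m}\nu(A,z)^{-1}G(Az).
\]
Then $T_mT_{m'}=T_{mm'}$ for $(m,m')=1$. By \eqref{upper}, $T_p$ replaces $b(D)$ by
$p\,b(p^2D)+p^{-1/2}\big(\frac Dp\big)b(D)+p^{-1}b(D/p^2)$. So it is the operator
usually written $T_{p^2}$.

We use the following description of the spectrum; see \cite[Ch.~9]{He} for the general
theory. The cusp forms have an orthonormal basis $\{G_f\}$ indexed by the even
Hecke--Maass cusp forms $f$, where $G_f$ has eigenvalue $1/4+r_f^2/4$ and
$T_pG_f=\lambda_f(p)G_f$ (\cite{KS}, \cite[Theorem 1.2]{BM}). The residual spectrum is
spanned by a unit vector $\Theta$ proportional to $y^{1/4}\theta(z,0)$. The continuous
spectrum, with measure $dt/4\pi$, is given by the values $\Eis_t$ at $s=1/2+it$ of
\[
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\nu(\gamma,z)^{-1}\binom10\,\Im(\gamma z)^s .
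\]
Put $\eta_r(m)=\sum_{ab=m}(a/b)^{ir}$. For squarefree $m$ the eigenvalues of $T_m$ on
$\Theta$ and $\Eis_t$ are $\eta_{i/2}(m)$ and $\eta_{2t}(m)$.

\subsection{A kernel}
Let $J(z,z')=(z-\overline{z'})/(2i\sqrt{yy'})$, which has positive real part. For $v>0$
define
\begin{equation}\label{kernel}
\K_m(v;z)=\frac v{8\sqrt m}\sum_{A\in\M_m}\tr\nu(A,z)\,J(z,Az)^{-1/2}
\exp\big(-2\pi mv|J(z,Az)|\big).
\end{equation}

\begin{lemma}\label{spectral}
For odd squarefree $m$, and with $V_r=\sqrt v\,K_{ir}(2\pi mv)$,
\begin{multline*}
\K_m(v;z)=\sum_f\lambda_f(m)V_{r_f}M_f(z)+\eta_{i/2}(m)V_{i/2}|\Theta(z)|^2\\
+\frac1{4\pi}\int_\R\eta_{2t}(m)V_{2t}|\Eis_t(z)|^2dt .
\end{multline*}
\end{lemma}

\begin{proof}
The function $k=J^{-1/2}e^{-Y|J|}$ is a rapidly decaying point-pair invariant of weight
$1/2$. We compute its Selberg transform $h(t)=\int k(i,z)y^{1/2+it}d\mu(z)$. With
$y=e^\varrho$ and $C=\cosh(\varrho/2)$,
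\[
h(t)=2\int_\R e^{it\varrho}\int_\R(C+ix)^{-1/2}e^{-Y\sqrt{C^2+x^2}}\,dx\,d\varrho .
\]
The substitution $x=C\sinh\phi$ turns the inner integral into
\[
C^{1/2}\int_\R\cosh(\phi/2)e^{-YC\cosh\phi}d\phi=\sqrt{2\pi/Y}\,e^{-YC}.
\]
Hence $h(t)=8\sqrt{2\pi/Y}\,K_{2it}(Y)$. The composite of $T_m$ with this integral
operator has kernel $m^{-1}\sum_{A\in\M_m}\nu(A,z)^{-1}k(Az,z')$. Take $Y=2\pi mv$,
expand this kernel spectrally, take the trace at $z'=z$, and conjugate.
\end{proof}

For $\alpha,\beta>0$, $x\in\R^2$ and $T\in\R$ put
\begin{equation}\label{F}
F_{\alpha,\beta}(x,T)=\alpha^{-1/2}p^{-1/2}e^{-\pi\beta|p|/\alpha},\qquad
p=|x|^2+(\alpha+iT)^2 .
\end{equation}
Here $p\notin(-\infty,0]$ and we take the principal root. Since
$|p|\ge\alpha\max(\alpha,|x|+|T|)$, this is a Schwartz function.

\begin{lemma}\label{geometric}
The terms of \eqref{kernel} with a given $c>0$ sum to
\[
\frac{c^{3/4}vy}4\sum_{t,\delta\in\Z}\omega(t,\delta,m)\,
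F_{\alpha,\beta}\Big(\frac{cx-\delta/2}{\sqrt c},\frac m{\sqrt c},\frac t{2\sqrt c}\Big),
\qquad\alpha=\sqrt c\,y,\quad\beta=\sqrt c\,v .
\]
The sum of the terms with $c=0$ has period $1/2$ in $x$. For some $C=C(m,v)$, the
function $\K_m(v;z)-Cy$ and its derivatives decay rapidly as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $c>0$ and use the notation \eqref{matrix}. Then
\[
\frac{|cz+d|}{cz+d}J(z,Az)=\frac P{2icmy},\qquad P=(cx-\delta/2)^2+m^2+(cy+it/2)^2 .
\]
By Lemma \ref{trace}, $\tr\nu(A,z)J(z,Az)^{-1/2}=2c\sqrt{my}\,\omega P^{-1/2}$. The
branch is fixed by continuity in the real variables $x,t$, starting from
$t=cx-\delta/2=0$. This gives the first assertion.

For $c=0$ we have $J(z,Az)=\big((a+d)y+i(b+(a-d)x)\big)/2my$. By \eqref{upper}, $\rho(A)$
has period $4h$ in $b$, where $h=(a,d)$, and so does the condition of primitivity. The
numbers $a/h$ and $d/h$ are odd squares, so $8h\mid a-d$. Thus $x\mapsto x+1/2$ can be
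absorbed in $b$.

For the last assertion, apply Poisson summation in $b$ to the terms with $c=0$. The terms
with $c>0$ decay exponentially, by the lower bound for $|p|$.
\end{proof}

\section{The reciprocity law}\label{sec:recip}

Put $\K_{m,n}(v,y)=\int_0^1\K_m(v;x+iy)e(-nx)\,dx$.

\begin{proposition}\label{symmetry}
If $m,n\ge1$ are odd, squarefree and coprime, then
\[
\K_{m,n}(v,y)=\K_{n,m}(y,v).
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{geometric}. The terms with $c=0$ do not contribute, as $m$ and $n$ are
odd. A given $c>0$ contributes to the two sides $c^{1/4}vy/4$ times
\[
\sum_{t\in\Z}B(t;m,n)\,\Phi\Big(\frac t{2\sqrt c}\Big)\qquad\text{and}\qquad
\sum_{u\in\Z}B(u;n,m)\,\Psi\Big(\frac u{2\sqrt c}\Big),
\]
respectively, where
\[
\Phi(T)=\int_\R F_{\alpha,\beta}\Big(x,\frac m{\sqrt c},T\Big)e\Big(\frac{nx}{\sqrt c}\Big)dx,
\quad
\Psi(T)=\int_\R F_{\beta,\alpha}\Big(x,\frac n{\sqrt c},T\Big)e\Big(\frac{mx}{\sqrt c}\Big)dx .
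\]
By Lemma \ref{FT}, $F_{\alpha,\beta}$ is the Fourier transform of $F_{\beta,\alpha}^\sharp$.
Both are radial in the first two variables, so
$\Phi(T)=\int\Psi(\tau)^\sharp e(T\tau)\,d\tau$. By Proposition \ref{arith},
\[
B(t;m,n)=(4c)^{-1/2}\sum_{u\bmod4c}B(u;n,m)^\sharp e(tu/4c).
\]
Poisson summation in $t$ now gives
\[
\sum_tB(t;m,n)\,\Phi\Big(\frac t{2\sqrt c}\Big)
=\sum_{u\in\Z}B(u;n,m)^\sharp\,\Psi\Big(\frac{-u}{2\sqrt c}\Big)^\sharp .
\]
Both $B$ and $\Psi$ have even real part and odd imaginary part. So the right side is
$\sum_u(\Re B\,\Re\Psi-\Im B\,\Im\Psi)=\sum_uB\Psi$, with $\Psi$ evaluated at $u/2\sqrt c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof $f$ and $\psi$ run over all Hecke-normalized Maass cusp forms, and we put
$M_f=0$ for odd $f$. Fix $m,n$ as in Proposition \ref{symmetry}, and fix $v$. We write
each side of that proposition as $\sqrt y\int K_{ir}(2\pi ny)\,d\sigma(r)$, with $\sigma$
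admissible in the sense of Lemma \ref{unique}.

For the left side let $\mathcal L(z)=-\frac3\pi\log(y|\eta(z)|^4)$, where $\eta$ is
Dedekind's function. It is orthogonal to cusp forms, $\Delta\mathcal L$ is constant, and its
$n$-th Fourier coefficient is a multiple of $\sqrt yK_{1/2}(2\pi ny)$. By Lemma
\ref{geometric}, $\Delta^j(\K_m(v;\cdot)-C\mathcal L)\in L^2$ for all $j\ge0$. The
spectral expansion of this function therefore has rapidly decaying coefficients. By
\eqref{norm} and the lower bounds for $L(1,\sym^2\psi)$ and $\zeta(1+2ir)$, it gives an
admissible measure.

For the right side we use Lemma \ref{spectral}. The resulting measure is admissible
because the spectral function grows polynomially on compact sets.

By Lemma \ref{unique} the two measures agree. Comparing their atoms at $r'>0$ gives
\begin{equation}\label{step}
\sum_{r_\psi=r'}\lambda_\psi(n)\frac{\ip{\K_m(v;\cdot)}\psi}{\|\psi\|^2}
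=\sum_{r_\psi=r'}\lambda_\psi(n)\int_0^1M_\psi(x+iv)e(-mx)\,dx .
\end{equation}
Now let $v$ vary. On the left insert Lemma \ref{spectral}. On the right insert the
spectral expansion of the smooth, rapidly decaying function $M_\psi$. Both sides take the
form $\sqrt v\int K_{ir}(2\pi mv)\,d\sigma(r)$ with $\sigma$ admissible, and we apply
Lemma \ref{unique} again. The atoms at $r>0$ give
\begin{equation}\label{atoms}
\sum_{r_f=r}\ \sum_{r_\psi=r'}\lambda_f(m)\lambda_\psi(n)
\left(\frac{\ip{M_f}\psi}{\|\psi\|^2}-\frac{\ip{M_\psi}f}{\|f\|^2}\right)=0 .
\end{equation}

Fix $f_0$ in this finite sum. By strong multiplicity one we can choose, for each other
$f'$ in the sum, an odd prime $p'$ with $\lambda_{f'}(p')\ne\lambda_{f_0}(p')$, and all
these primes can be taken distinct. Then $\prod_{f'}(\lambda_f(p')-\lambda_{f'}(p'))$ is a
linear combination of $\lambda_f(m)$ with $m$ odd and squarefree, and it isolates $f_0$. In
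the same way, using other primes, we isolate any given $\psi$. So every term in parentheses
in \eqref{atoms} vanishes. This proves \eqref{recip}, and also that $M_\psi$ is orthogonal
to odd forms.

Finally take $m=1$, isolate $\psi$ in \eqref{step}, and compare the densities on $r>0$.
The first Fourier coefficient of $E(x+iv,1/2+ir)$ is $2V_r/\xi(1+2ir)$. Hence
\[
\frac1{4\pi}\,\frac{\ip{|\Eis_{r/2}|^2}\psi}{\|\psi\|^2}
=\frac1\pi\,\frac{\ip{M_\psi}{E(\cdot,1/2+ir)}}{\xi(1+2ir)},
\]
which is \eqref{recipE}.
\end{proof}

\begin{remark}
The atom at $i/2$ checks the normalizations. For $m=n=1$ we have
$C=\frac14\sqrt v\,e^{-2\pi v}$, and the first coefficient of $\mathcal L$ is
$\frac6\pi e^{-2\pi y}$. On the other side $\sqrt yK_{1/2}(2\pi y)=\frac12e^{-2\pi y}$, and
the first coefficient of $|\Theta|^2$ is $\frac3\pi\sqrt v\,e^{-2\pi v}$. The two products
agree.
\end{remark}

\section{Limits of weight 1/2 eigenfunctions}\label{sec:limits}

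We fix $\psi$ and allow all constants to depend on it. Put $G=G_\psi$ and
$W_\pm=W_{\pm1/4,\,ir_\psi/2}$. Let $\Phi$ be the usual lift of $G$ to the metaplectic
group; it is a bounded $\C^2$-valued function. We write $(\cdot,\cdot)$ for the inner
product on $\C^2$. Quotients of $\mathrm{PSL}_2(\R)$ carry their probability measures.

\subsection{The Eisenstein series}\label{sec:eis}
The numbers $\eta_r(q^2)=1+2\cos(2r\log q)$ have mean $1$ over primes $q$, whatever the
value of $r\neq0$. One amplifier therefore serves for the whole continuous spectrum.

\begin{proof}[Proof of Theorem \ref{eis}]
Let $n_T=\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$ and
$u(g)=(\Phi(gn_T),\Phi(g))$. This is a rapidly decaying function on
$\Gamma\backslash\mathrm{PSL}_2(\R)$, bounded uniformly in $T$. Put
\[
\T_mu(g)=\frac1m\sum_{A\in\Gamma\backslash\M_m}u(Ag),\qquad
\mathcal A=\sum_{Q<q\le2Q}\T_q,\qquad Q=T^{25/96},
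\]
where $q$ is prime. We bound $\|\mathcal Au\|$ from above and from below.

\smallskip\noindent\emph{Upper bound.}
Let $m$ be a product of one or two such primes, not necessarily distinct. Let
$N_m=|\Gamma\backslash\M_m|\asymp m^2$, and let $U$ be the matrix
$U(z)=G(m^2z)G(z)^*$. Regrouping the four factors gives
\[
\ip{\T_mu}u=\frac{N_m}m\int_{\Gamma_0(m^2)\backslash\mathrm{PSL}_2(\R)}
\tr\big(U(gn_Ti)\,U(gi)^*\big)\,dg .
\]
By \eqref{cocycle}, $U(\gamma z)=\rho(\gamma)U(z)\rho(\gamma)^{-1}$ for
$\gamma\in\Gamma_0(m^2)$. So the entries of $U$ are uniformly bounded weight $0$ functions
for $\Gamma(4m^2)$. By Schur's lemma the mean of $U$ is scalar. Its trace is
$\frac3\pi\,mN_m^{-1}\ip{T_mG}G$.

We use the bounds of Kim and Sarnak \cite{Ki}. They state that
$|\lambda_\psi(q)|\le2q^{7/64}$, and that nonzero Laplace eigenvalues on congruence
surfaces are at least $1/4-(7/64)^2$. Counting cosets gives
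$T_q^2=T_{q^2}+O(1)T_q+O(1)$ with scalar coefficients, and likewise for $\T_q^2$. Hence
$\ip{T_mG}G\ll m^{7/64}$. The points $i$ and $n_Ti$ are at distance $2\log T+O(1)$, so all
nontrivial spherical functions that occur are $O(T^{-25/32})$ at $n_T$. Therefore
\[
\ip{\T_mu}u\ll m^{-25/32}+mT^{-25/32}.
\]
Expanding the square, we find
\begin{equation}\label{up}
\|\mathcal Au\|^2\ll Q+Q^4T^{-25/32}\ll Q .
\end{equation}

\smallskip\noindent\emph{Lower bound.}
For a rotation $k$ write $k(T+i)=X+iY$. In Iwasawa coordinates $(x,y,k)$ the function $u$
equals $(G(x+yX+iyY),G(x+iy))$, up to a unimodular factor depending on $k$. Let
$\hat u(s,k)$ be the integral of its constant term against $y^{s-2}dy$. By \eqref{fourier},
up to the same factor,
\begin{equation}\label{mellin}
\hat u(s,k)=\pi^{1-s}\sum_\pm R^\pm(s)I_\pm(s;X,Y),
\end{equation}
where
\[
I_\pm(s;X,Y)=\int_0^\infty W_\pm(Yy)W_\pm(y)e^{\pm iXy/2}y^{s-2}dy\qquad(\Re s>0).
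\]
The Fourier coefficients of $\hat u$ in $k$ are the integrals of $u$ against the
Eisenstein series of all even weights. So the projection of $u$ to the continuous spectrum
has squared norm proportional to $\iint|\hat u(1/2+ir,k)|^2dk\,dr$, with $\hat u$ continued
by \eqref{mellin}.

On this spectrum $\T_q$ acts by $1+2\cos(2r\log q)-1/q$. The Vinogradov--Korobov zero-free
region gives $\sum_{Q<q\le2Q}q^{2ir}=o(Q/\log Q)$ for $|r|\asymp T$. So \eqref{up} implies
\begin{equation}\label{low}
\int_{|r|\asymp T}\int|\hat u(1/2+ir,k)|^2dk\,dr\ll Q^{-1}(\log T)^2 .
\end{equation}

Fix $y_0>0$ with $W_+(y_0)W_-(y_0)\ne0$, and a small $\kappa>0$. On an arc of rotations of
length $\kappa/T$ we have $X/T=1+O(\kappa)$ and $Y=1+O(\kappa)$. Let
$y_0T/2\le r\le(1+\kappa)y_0T/2$. The integral $I_\pm(1/2\mp ir;X,Y)$ has a nondegenerate
stationary point at $2r/X$, which is close to $y_0$. So its modulus is $\asymp T^{-1/2}$. The
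integral $I_\pm(1/2\pm ir;X,Y)$ is $O(T^{-1})$ by partial integration. As $R^\pm$ has real
coefficients, it follows that on this arc
\[
\sum_\pm|\hat u(1/2\pm ir,k)|^2\gg T^{-1}\sum_\pm|R^\pm(1/2+ir)|^2 .
\]
Insert this in \eqref{low}, and cover a dyadic interval by boundedly many such ranges of $r$.
This proves the second estimate of the theorem.

Unfolding gives $\int M_\psi E(\cdot,s)\,d\mu=\pi^{1-s}\sum_\pm R^\pm(s)I_\pm(s;0,1)$. By
Lemma \ref{whittaker} we obtain
\begin{equation}\label{cont}
\int_T^{2T}e^{\pi r}\big|\ip{M_\psi}{E(\cdot,1/2+ir)}\big|^2dr\ll T^{1-25/96+\varepsilon}.
\end{equation}
The first estimate now follows from \eqref{recipE}, since
$1/\xi(1+2ir)\ll e^{\pi r/2}\log r$.
\end{proof}

\subsection{The cusp forms}\label{sec:cusp}

\begin{lemma}\label{mean}
For large $T$ we have $\sum_{r_f\le T}e^{\pi r_f}|\ip{M_\psi}f|^2/\|f\|^2\asymp T$.
\end{lemma}

\begin{proof}
The function $\Phi$ generates a unitary principal series $\pi$ of the metaplectic group. We
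realize $\pi$ in $L^2(\R)$, where the Borel subgroup acts by translations and normalized
dilations, up to a unitary character. Write $v\mapsto\Phi_v$ for the automorphic
realization, and put $\lambda=ir_\psi/2$. Up to a scalar, $\Phi=\Phi_{v_0}$ with
\[
v_0(x)=(x+i)^{-3/4-\lambda}(x-i)^{-1/4-\lambda}.
\]
The norm $\mathcal N(v)=\sup|\Phi_v|$ is invariant under $\pi$. By cuspidality it is bounded
by a Sobolev norm. Translating and dilating, we see that
\begin{equation}\label{bump}
\mathcal N(v)\ll1\quad\text{if $v$ is supported in an interval of length $\ell$ and }
v^{(j)}\ll_j\ell^{-1/2-j}.
\end{equation}

Let $a_\tau=\mathrm{diag}(e^{\tau/2},e^{-\tau/2})$. The dilates $v_\tau=\pi(a_\tau)v_0$ extend
holomorphically to $|\Im\tau|<\pi/2$. Hence so do the functions
$u_\tau(g)=M_\psi(ga_\tau i)=(\Phi_{v_\tau}(g),\Phi_{v_{\bar\tau}}(g))$. Take
$\tau=i(\pi/2-\epsilon)$ with $\epsilon$ small. Up to factors of modulus $\asymp1$, the vectors
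$v_\tau$ and $v_{\bar\tau}$ are
\[
v^\pm(x)=(x\mp\cos\epsilon+i\sin\epsilon)^{-3/4-\lambda}
(x\pm\cos\epsilon-i\sin\epsilon)^{-1/4-\lambda}.
\]
A smooth dyadic partition around $\pm\cos\epsilon$, together with \eqref{bump}, gives
$\mathcal N(v^\pm)\ll\epsilon^{-1/4}$. So $\|u_\tau\|^2\ll\epsilon^{-1}$.

For the reverse inequality let $b_\pm$ correspond to $x\mapsto\pm\cos\epsilon+x\sin\epsilon$.
Let $w$ be a smooth truncation of $(x+i)^{-3/4-\lambda}$ to $|x|\le L$. By the same partition,
$\epsilon^{1/4}v^\pm$ equals $\pi(b_\pm)w$ times a scalar of modulus $\asymp1$, with an error
$O(L^{-1/4})+o(1)$ in the norm $\mathcal N$ as $\epsilon\to0$. Also $\mathcal N(w)\ll1$ and
$\|w\|\gg1$. Put $P=\Phi_w\Phi_w^*$, which is $\Gamma(4)$-invariant. Since $b_-^{-1}b_+$ leaves
every compact set, the Howe--Moore theorem gives
\[
\int|(\Phi_w(gb_+),\Phi_w(gb_-))|^2dg=\int\tr\big(P(gb_+)P(gb_-)\big)dg
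\longrightarrow\tr\Big(\Big(\int P\Big)^2\Big)\gg1 .
\]
Taking $L$ large and fixed, we conclude that $\|u_\tau\|^2\asymp\epsilon^{-1}$.

Let $\sigma$ be the spectral measure of the nonconstant part of $M_\psi$, in the variable
$r\ge0$. The spectral theorem for the group $a_\tau$ gives
\[
\|u_\tau\|^2\asymp1+\int P_{-1/2+ir}(-\cos2\epsilon)\,d\sigma(r).
\]
By the Mehler--Dirichlet integral for the Legendre function,
\[
e^{-\pi r}P_{-1/2+ir}(-\cos2\epsilon)\asymp
\int_{2\epsilon}^\pi\frac{e^{-r\phi}\,d\phi}{\sqrt{\phi^2-4\epsilon^2}} .
\]
This is $\gg1$ for $r\le1/\epsilon$, and is always $\ll\min(K_0(2\epsilon r),\log(1/\epsilon))$.
The first bound shows that $S(T)=\int_0^Te^{\pi r}d\sigma\ll T$. The second bound and partial
summation then show that, for large $H$, the ranges $r<1/(H\epsilon)$ and $r>H/\epsilon$
contribute only a small fraction of $\epsilon^{-1}$. Hence $S(H/\epsilon)\gg1/\epsilon$, and
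$S(T)\asymp T$. The continuous spectrum contributes $o(T)$ by \eqref{cont}, and the odd forms
contribute nothing.
\end{proof}

\begin{proof}[Proof of Theorems \ref{triple} and \ref{variance}]
By \eqref{recip} and \eqref{norm},
\[
\frac{d_f(\psi)}{r_f}=\cosh(\pi r_f)\frac{|\ip{M_\psi}f|^2}{\|f\|^2}
=\frac{L(1,\sym^2f)\,\ip{M_f}\psi^2}{2\|\psi\|^4}.
\]
So Lemma \ref{mean} gives Theorem \ref{variance}, and also the first assertion of Theorem
\ref{triple}. Since $M_f\,d\mu$ is a probability measure, $|\ip{M_f}\psi|\le\|\psi\|_\infty$.
Therefore $d_f(\psi)\ll r_fL(1,\sym^2f)\ll r_f^{1+\varepsilon}$.
\end{proof}

\section{Appendix: Three integral transforms}

\begin{lemma}\label{FT}
The functions \eqref{F} satisfy
\[
\int_{\R^3}F_{\alpha,\beta}(x,T)^\sharp\,e(x\cdot x'+T\tau)\,dx\,dT=F_{\beta,\alpha}(x',\tau).
\]
\end{lemma}

\begin{proof}
Fix $\beta,x',\tau$, and call the left side $I(\alpha)$. We find a differential equation for
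$I$ and its value at $\alpha=0$.

Put $\lambda=\pi\beta/\alpha$, $\zeta=\alpha+iT$ and $H=p^{-1/2}e^{-\lambda|p|}$, so that
$F=F_{\alpha,\beta}=\alpha^{-1/2}H$. Let $\partial,\bar\partial$ be the derivatives in $p,\bar p$.
Then
\[
\partial H=-\frac{1+\lambda|p|}{2p}H,\qquad\bar\partial H=-\frac\lambda2\bar H,\qquad
|p|H=\bar p\bar H .
\]
The chain rule gives
\begin{align*}
(\Delta_x-\partial_T^2)H
&=\big(4p\partial^2+4\bar p\bar\partial^2+8(\Re p-2\alpha^2)\partial\bar\partial
+6\partial+6\bar\partial\big)H\\
&=4\lambda^2(\Re p-\alpha^2)H-2\lambda\bar H,\\
\partial_TH&=2i\zeta\,\partial H+i\lambda\bar\zeta\bar H,\\
\alpha^{1/2}\partial_\alpha F&=\alpha^{-1}(\lambda|p|-\tfrac12)H+2\zeta\,\partial H
-\lambda\bar\zeta\bar H .
\end{align*}
Let $\mathcal D=\Delta_x-(\partial_T-2\pi\beta)^2$. Combining these formulas, we get
\[
\alpha^{1/2}(\mathcal DF-4\pi i\beta\,\partial_\alpha F)=Z-i\bar Z,\qquad
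Z=\big(2i\lambda+4\lambda^2(p-2\alpha\zeta)\big)H .
\]
Now $(Z-i\bar Z)^\sharp=0$ and $(iF)^\sharp(x,T)=F^\sharp(x,-T)$. Therefore
\[
\mathcal DF^\sharp(x,T)=4\pi\beta\,\partial_\alpha F^\sharp(x,-T).
\]
Put $p'=|x'|^2+(\beta+i\tau)^2$. Taking Fourier transforms gives
$\partial_\alpha\bar I=-(\pi/\beta)p'I$. So the real and imaginary parts of $p'^{1/2}I$ are
constant multiples of $e^{-\pi\alpha|p'|/\beta}$ and $e^{\pi\alpha|p'|/\beta}$, respectively.
It remains to show that $I(0+)=\beta^{-1/2}p'^{-1/2}$.

Substitute $x=u\sqrt{\alpha+w^2}$ and $T=ws$, where $u\in\R^2$, $w\in\R$ and
$s=\sqrt{\alpha+|u|^2}$. This is a diffeomorphism of $\R^3$, with
\[
p=\alpha(s+iw)^2,\qquad dx\,dT=\alpha(s^2+w^2)s^{-1}du\,dw .
\]
So $F^\sharp\,dx\,dT=(1-w/s)e^{-\pi\beta(s^2+w^2)}du\,dw$. Write $u=\varrho\,\mathbf n$ with
$\mathbf n$ on the unit circle. By dominated convergence,
\[
I(0+)=\iiint(\varrho-w)e^{-\pi\beta(\varrho^2+w^2)}
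e\big(\varrho|w|\,\mathbf n\cdot x'+\varrho w\tau\big)\,d\varrho\,dw\,d\mathbf n .
\]
The symmetry $\varrho\leftrightarrow|w|$ shows that the range $w>0$ contributes nothing, and
that for $w<0$ we may replace $\varrho-w$ by $2\varrho$. Put $R=\varrho|w|$ and use
$2\int_0^\infty e^{-\pi\beta(\varrho^2+R^2/\varrho^2)}d\varrho=\beta^{-1/2}e^{-2\pi\beta R}$.
This gives
\[
I(0+)=\beta^{-1/2}\int_{\R^2}e^{-2\pi(\beta+i\tau)|x|}\,e(x\cdot x')\,\frac{dx}{|x|}
=\beta^{-1/2}p'^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{unique}
Call a complex measure $\sigma$ on $[0,\infty)\cup\{i/2\}$ admissible if
$\int(1+|r|)e^{-\pi|r|/2}d|\sigma|<\infty$. If $\sigma$ is admissible and
$\int K_{ir}(y)\,d\sigma(r)=0$ for all $y>0$, then $\sigma=0$.
\end{lemma}

\begin{proof}
Let $r\ge0$. Shifting the contour in $K_{ir}(y)=\frac12\int_\R e^{-y\cosh w+irw}dw$ to
$\Im w=\pi/2-1/(1+r)$ gives
\[
K_{ir}(y)\ll e^{-\pi r/2}K_0\big(y/(2+2r)\big).
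\]
So the real $r$ contribute $O(\log(1/y))$ as $y\to0$. Since $K_{1/2}(y)\asymp y^{-1/2}$, there is
no atom at $i/2$. The same bound allows us to integrate against $\cos(y\sinh w)$ under the
integral sign. We have
\[
\int_0^\infty K_{ir}(y)\cos(y\sinh w)\,dy=\frac{\pi\cos rw}{2\cosh(\pi r/2)} .
\]
Hence the finite measure $d\sigma/\cosh(\pi r/2)$ has vanishing cosine transform, and so is zero.
\end{proof}

\begin{lemma}\label{whittaker}
Let $\kappa=\pm1/4$ and $\lambda\in i\R$ be fixed. For $s=1/2+ir$ with $|r|\ge1$,
\[
\int_0^\infty W_{\kappa,\lambda}(y)^2y^{s-2}dy\ll|r|^{-1/2}e^{-\pi|r|/2}.
\]
\end{lemma}

\begin{proof}
We use
\[
W_{\kappa,\lambda}(y)=\frac{y^{1/2+\lambda}e^{-y/2}}{\Gamma(1/2+\lambda-\kappa)}
\int_0^\infty e^{-yw}w^{\lambda-\kappa-1/2}(1+w)^{\lambda+\kappa-1/2}dw
\]
for one factor, and the same formula with $-\lambda$ for the other. The integral becomes a
constant times $\Gamma(s)\int_0^\infty h(w)(1+w)^{-s}dw$, where $h$ is the convolution of the two
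densities. It satisfies
\begin{align*}
|h(w)|+|wh'(w)|&\ll w^{-2\kappa}\int_0^1(x(1-x))^{-\kappa-1/2}
\big((1+wx)(1+w-wx)\big)^{\kappa-1/2}dx\\
&\ll\min(w^{-1/2},w^{-3/4}).
\end{align*}
Estimate trivially for $w\le1/|r|$, and integrate by parts once for $w>1/|r|$. This bounds the
$w$-integral by $O(|r|^{-1/2})$. Finally $\Gamma(s)\ll e^{-\pi|r|/2}$.
\end{proof}

\end{document}
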